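# Factorially long quasilocalization of confined kinks at finite density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confinement is expected to freeze dilute domain walls in the quantum Ising chain with exchange $J$, transverse field $g$ and longitudinal field $h$. We prove this for the full chain at finite kink density. On the exponentially large space of configurations with kinks at least $\ell$ sites apart, a quasilocal unitary makes the Hamiltonian classical up to a local error $g\varepsilon$. Here $\varepsilon=(C\xi/n)^{n-1}$, $\xi=g/h$ and $n\simeq\min(2\ell,2J/h)$. This one formula covers both Stark localization and suppressed string breaking, holds for arbitrarily large $\xi$, and is optimal up to the constant $C$. It yields exponentially many states with area-law entanglement that remain locally stationary in the infinite chain for a time $g^{-1}\varepsilon^{-2/3}$.

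*Introduction.*— A symmetry-breaking field binds the kinks of an ordered chain by a linear potential [1], and the resulting dynamics can be very slow [2]. Lerose *et al.* [3] traced this behavior to two mechanisms. Adapting Ref. [4], they showed that the number of kinks is quasiconserved for a time

$$T_{\rm sb}\ge g^{-1}\exp\!\big(cJ/\sqrt{g^2+h^2}\big).\tag{1}$$

They also estimated that a string of $\ell$ sites delocalizes after a time

$$T_{\rm dloc}\sim g^{-1}(\ell!)^2\,\ell^{-3/2}\,\xi^{1-2\ell}.\tag{2}$$

The bound (1) holds for all states. However, it stays finite as $h\to0$, whereas the semiclassical lifetime of a string diverges [5]. The estimate (2) concerns two kinks at $J=\infty$, and its relevance at finite density was supported by simulations.

Later studies addressed fragmentation, transport and prethermalization in this model [6–8]. Rigorous progress has been of two kinds.

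- Yin, Surace and Lucas [9], building on Ref. [10], proved a false-vacuum lifetime of at least $e^{c/h}$. Their notion of metastability requires local excitations to raise the energy. It does not cover states containing a kink, which can lower its energy by one step.
- For particles in an external tilt, De Roeck *et al.* [11] proved pure point spectrum at fixed particle number. Shang *et al.* [12] bounded the deviation of $N$ well-separated fermions from free motion by $CNte^{-c\ell}$. Neither result controls a positive density.

Here we treat both mechanisms together, at finite density and finite $J$, with the optimal local error. Complete proofs are in the Supplemental Material (SM).

*Confined kinks and dilute states.*— Consider $L$ spins between two frozen boundary spins, with

$$H=-J\sum_{j=0}^{L}\sigma^z_j\sigma^z_{j+1}-h\sum_{j=1}^L\sigma^z_j-g\sum_{j=1}^L\sigma^x_j ,\qquad J,g,h>0 .$$

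Up to a constant, $H=H_0+gV$ with $H_0=2JN+2hD$ and $V=-\sum_j\sigma^x_j$. Here $N$ counts kinks and $D$ counts down spins.

An *interval* $I$ is a set of consecutive bonds. Its length $|I|$ is the number of spins between its end bonds, and $N_I$ is the number of kinks in it. The algebra $\mathfrak A_I$ consists of operators that act on these interior spins and depend diagonally on the two adjacent spins.

An *interaction* $X$ is a translation-invariant family $X_I\in\mathfrak A_I$. On a chain, $X$ also denotes the sum of the terms inside it. Writing $[r]$ for any interval of length $r$, we set

$$\|X\|_{(\rho)}=\sum_{r\ge1}\rho^r\|X_{[r]}\| .$$

A $\sigma^z$ configuration is *$\ell$-dilute* if its kinks are at least $\ell$ apart and at least $2\ell$ from the ends. The number of such configurations grows exponentially with $L$. Define

$$n=\min\big(2\ell,\ \lfloor 2J/h+\tfrac12\rfloor\big),\qquad \varepsilon=(C_*\xi/n)^{n-1}.\tag{3}$$

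Throughout, $C$ and $c$ are positive absolute constants whose values may change.

**Theorem 1.** *There is an absolute constant $C_*$ such that, whenever $n\ge2$ and $\varepsilon<1$, there exist*

- *numbers $m=2J+O(g^2/J)$ and $F=2h\,[1+O(g^2/J^2)]$,*
- *a Hermitian interaction $R$ with $\|R\|_{(2)}\le g\varepsilon$,*
- *a unitary $\mathcal U$ generated by an anti-Hermitian interaction $\mathcal G(s)$ with $\int\|\mathcal G(s)\|_{(4)}ds\le C\xi$,*

*such that for every $L$ and every $\ell$-dilute configuration $y$,*

$$(\mathcal UH\mathcal U^\dagger-R)\,|y\rangle=H_{\rm cl}|y\rangle,\qquad H_{\rm cl}=E_0+mN+FD .\tag{4}$$

*The constant $E_0$ depends on $L$ and on the boundary spins, but not on $y$.*

The hypothesis amounts to $\ell\gtrsim\xi$ and $J\gtrsim g,h$. The dressed states $\mathcal U^\dagger|y\rangle$ are thus exact eigenstates of a nearby Hamiltonian, as metastable states are in Ref. [9]. The unitary is a product $\mathcal U=e^{\Gamma}e^{B}U$ of three factors, which we now describe.

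*Suppression of pair creation.*— The factor $U$ is a Schrieffer–Wolff transformation. It removes changes of the kink number only in windows containing at most two kinks. Generic bounds on such series grow factorially with the order. Ours grows geometrically up to order $2J/h$, where the first resonance appears.

For $\ell\gtrsim J/h$, including the uniform string, Eq. (3) gives

$$\ln(1/\varepsilon)=(n-1)\,[\ln(J/g)-O(1)],\qquad n\simeq 2J/h .\tag{5}$$

Compared with Eq. (1), the exponent gains a factor of order $\sqrt{1+\xi^2}\,\ln(J/g)$. Compared with $e^{c/h}$ [9], the coefficient of $1/h$ is explicit and diverges as $g/J\to0$. To leading logarithmic order, $\varepsilon^2$ is the semiclassical decay rate of Ref. [5].

*Stark localization.*— The factor $e^B$ diagonalizes the motion of one dressed kink for any $\xi$. The factor $e^\Gamma$ removes off-resonant collisions of neighboring kinks.

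A process connecting two kinks must act on every spin between them, and twice on each spin that it leaves unchanged. Hence a string first moves at order $2\ell$, as noted for the kink-conserving model in Refs. [3,6]. Three kinks span at least $2\ell$ sites, so they do not interact at any lower order.

For $n=2\ell$, Stirling's formula shows that $(g\varepsilon)^{-1}$ equals Eq. (2) up to a factor $C^\ell$. The two-body rate therefore bounds the local error of the entire many-body problem. Neither regime of Eq. (3) can be improved.

**Proposition 2.** *Fix $n\ge2$ and $L=5n$, and consider either of the following cases, with suitable boundary spins:*

*(a) $\ell=n$, with a suitable $h=2J/n+O(g^2)$;*

*(b) $n=2\ell$, with $h$ fixed and $J$ sufficiently large.*

*Let $\mathcal U'$ be any unitary tending to $1$ as $g\to0$. If all $\ell$-dilute configurations are eigenvectors of $\mathcal U'H\mathcal U'^\dagger-R'$, with $R'$ Hermitian, then for small $g$*

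$$\|R'\|\ge\tfrac12\, g\,(\xi/n)^{n-1}.$$

In particular, Theorem 1 fails in both regimes for every $C_*<1$.

*Dynamics and entanglement.*— For an initial state $\psi$, define the reference evolution $\psi_{\rm cl}(t)=\mathcal U^\dagger e^{-iH_{\rm cl}t}\mathcal U\psi$. Let $O\in\mathfrak A_I$ be Hermitian with $\|O\|\le1$. Let $\Delta_O(t)$ be the absolute difference between its expectations in $e^{-iHt}\psi$ and $\psi_{\rm cl}(t)$. Set $\lambda=|I|+C(1+\xi+gt)$.

**Corollary 3.** *Let $\mathcal U\psi$ be a superposition of $\ell$-dilute configurations. Put $\alpha=\frac12$ if it is a single configuration $y$, and $\alpha=1$ otherwise. Then*

$$\min_\theta\big\|e^{-iHt}\psi-e^{i\theta}\psi_{\rm cl}(t)\big\|\le L^{\alpha}\varepsilon gt,\qquad \Delta_O(t)\le C\lambda^\alpha\varepsilon gt .\tag{6}$$

*For a single configuration, $\psi_{\rm cl}$ is stationary. Every block of spins in it has entanglement entropy at most $C\xi$, and*

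$$|\langle\sigma^z_j\rangle-y_j|\le Cg/J+Ce^{C\xi}\,2^{-d_j},\tag{7}$$

*where $y_j=\pm1$ is the spin of $y$ at $j$, and $d_j$ is the distance to the nearest kink. At time $t$, a block of $|I|$ spins has entropy at most $C\xi+\ln2+C|I|\lambda^{1/2}\varepsilon gt$.*

For $n=2\ell$, the first bound proves the time scale (2) for a finite density of kinks, up to a factor $C^\ell\sqrt L$. The second is independent of $L$, and shows that the magnetization pattern survives for $gt\ll\varepsilon^{-2/3}$. Blocks of up to $\varepsilon^{-2/5}$ spins keep an entropy $O(1+\xi)$ until $gt=\varepsilon^{-2/5}$.

Sharp domain walls are also covered.

**Corollary 4.** *Let $y$ be $2\ell$-dilute, let $\psi=U^\dagger|y\rangle$, and take $L\to\infty$. Then $\psi_{\rm cl}(t)$ is periodic with the Bloch period $2\pi/F$. It obeys Eq. (7) and the entropy bound $C\xi$ at all times. With $\lambda$ increased by $\log_2(1/\varepsilon)$,*

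$$\Delta_O(t)\le C\lambda\,\varepsilon gt+C\lambda^{1/2}\varepsilon^{1/4}.$$

*Starting the exact evolution from the product state $|y\rangle$ instead adds at most $C\lambda^{1/2}g/J$.*

*Outlook.*— Quasilocalization from confinement holds at finite density, and a single length $n$ governs it. Three limitations remain.

First, Proposition 2 shows that the local error is optimal, but not that the infinite-chain time $\varepsilon^{-2/3}$ is. Second, the vacuum dressing $U$ matters: for bare product states our bound reaches only $gt\sim\min(\varepsilon^{-1/2},J^2/g^2)$. Third, we require a minimal spacing. Random configurations contain short mobile mesons, which can carry transport [7], and we make no claim for them.

---

# Supplemental Material

Section I fixes conventions. Section II constructs $U$, and Sec. III constructs $B$ and $\Gamma$. Section IV proves Theorem 1, Sec. V the corollaries, and Sec. VI Proposition 2.

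## I. Conventions and locality

Equation (3) implies $h\le2J/(n-\frac12)$, so that $nh\le3J$ and $g/J\le3\xi/n$. By enlarging $C_*$ we may assume that $\xi/n$ is small, and we may absorb factors $C^n$ into $\varepsilon$.

Elements of $\mathfrak A_I$ and $\mathfrak A_{I'}$ commute unless $I$ and $I'$ share a bond. If they do, we assign the commutator to the interval $I\cup I'$, whose length is at most $|I|+|I'|$. We assign $[X_I,H_0]$ to $I$. These rules are compatible with restriction to a finite chain.

Every interval is itself a chain. An interaction is determined by its sums $X(I)=\sum_{I'\subset I}X_{I'}$, through

$$X_I=X(I)-X(I_L)-X(I_R)+X(I_L\cap I_R),\tag{S1}$$

where $I_L$ and $I_R$ are $I$ with one end bond removed.

The following is a one-dimensional form of the Lieb–Robinson bound [13].

**Lemma 1.** *Let $\mathcal V$ be generated by an anti-Hermitian interaction $X(s)$, and let $O\in\mathfrak A_{I_0}$. Then $\mathcal VO\mathcal V^\dagger=\sum_{I\supset I_0}O_I$, where $O_I\in\mathfrak A_I$ does not depend on the chain containing $I$. For $\rho\ge1$,*

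$$\sum_I\rho^{|I|}\|O_I\|\le \rho^{|I_0|}\|O\|\exp\Big(4\!\int\|X(s)\|_{(2\rho)}ds\Big).$$

*Proof.* Define $O_I(s)$ by

$$\dot O_I=[X(I),O_I]+\sum[X_{I'},O_{I''}],$$

where the sum runs over intersecting pairs with $I'\cup I''=I$ and $I'\not\subset I''$. The first term preserves the norm. In the second, $I'$ contains an end bond of $I''$, which leaves at most $2(r+1)\le2\cdot2^r$ positions for each length $r$. Grönwall's inequality gives the claim. ∎

Applied term by term, the lemma bounds the growth of $\|\cdot\|_{(\rho)}$ under conjugation by the same exponential.

Let $\|\cdot\|_{\rm c}$ be the largest $\ell^1$ norm of a column in the $\sigma^z$ basis. It is submultiplicative, and it dominates the operator norm of Hermitian and anti-Hermitian matrices. For an interaction, set $\|X\|_{\rm c}=\sum_r\|X_{[r]}\|_{\rm c}$.

We say that $X$ has *order $k$* if every nonzero matrix element of $X_I$ that flips a set $\Phi$ of spins satisfies

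$$2|I|-|\Phi|\le k.\tag{S2}$$

That is, a flipped interior spin costs 1 and an unflipped one costs 2. In particular $|I|\le k$. The cost of each spin is subadditive under products. Hence, if $X$ and $Y$ have orders $j$ and $i$, their commutator has order $j+i$, and

$$\|[X,Y]\|_{\rm c}\le2(j+i+1)\|X\|_{\rm c}\|Y\|_{\rm c}.\tag{S3}$$

We call $X$ *reduced* if $X_I$ has no matrix element between different values of $N_I$ of which one is at most 2. Such an $X_I$ acts as a scalar $e_I^+$ or $e_I^-$ on the all-up or all-down configuration. We write

$$X_I=e_I^++(e_I^--e_I^+)\,\pi_I+X_I^\circ,\tag{S4}$$

where $\pi_I$ projects the first interior spin onto "down". The rows and columns of $X^\circ_I$ with $N_I=0$ vanish. Moreover, $X^\circ$ has the same order as $X$, and $\|X^\circ\|_{\rm c}\le2\|X\|_{\rm c}$.

## II. Construction of the effective Hamiltonian

We use Deprit's recursion [14] with a generator restricted to few-particle sectors, as in Ref. [15]. Energy denominators compensate the number of excitations, as in Ref. [16]. Block diagonalization on intervals also appears in Ref. [17].

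**Lemma 2.** *There are $g$-independent interactions of order $k$, anti-Hermitian $A_k$ for $1\le k<n$ and Hermitian $Z_k$ for $k\ge1$, with the following properties. The solution of $\partial_gU=\sum_{k<n}g^{k-1}A_k\,U$ with $U(0)=1$ satisfies*

$$UHU^\dagger=H_0+\sum_{k\ge1}g^kZ_k ,\qquad \|A_k\|_{\rm c}\le(C/J)^k,\qquad\|Z_k\|_{\rm c}\le(C/J)^{k-1}.$$

*For $k<n$, $Z_k$ is reduced, and its vacuum values give $\delta_k=\sum_r(e^-_{[r]}-e^+_{[r]})$ with $|\delta_k|\le h(C/J)^k$.*

*Proof.* **Recursion.** Write $UVU^{-1}=\sum_kg^{k-1}Y_k$, so that $Y_1=V$, and set $A_k=0$ for $k\ge n$. Differentiating in $g$ gives

$$(k-1)Y_k=\sum_{j<k}[A_j,Y_{k-j}],\qquad kZ_k=[A_k,H_0]+S_k,\qquad S_k=Y_k+\sum_{j<k}[A_j,Z_{k-j}].$$

For $k<n$, consider the matrix elements of $S_{k,I}$ that a reduced interaction may not have. On these we define

$$\langle\tau'|A_{k,I}|\tau\rangle=\frac{\langle\tau'|S_{k,I}|\tau\rangle}{H_0(\tau')-H_0(\tau)},$$

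and all other elements of $A_{k,I}$ are zero. Then $kZ_k$ consists of the remaining elements of $S_k$. Orders and Hermiticity follow by induction.

We estimate the recursion with $h$ replaced by a complex parameter $h'$. Let

$$\eta_k=\max(h,J/k),\qquad u_k=\sup_{|h'|\le\eta_k}\max(\|S_k\|_{\rm c},\|Y_k\|_{\rm c}).$$

These discs shrink as $k$ grows. We have $u_1=1$ and $\|Z_k\|_{\rm c}\le u_k/k$.

**Denominators.** For $j<n$, put $G_j=2J(n-j)/n$. The bound on $h$ gives $4J-2j\eta_j\ge G_j$ and $j\eta_j\le2J$.

A matrix element of $A_{j,I}$ has $|\Delta D|\le j$. It also has $|\Delta N|\ge2$, because the adjacent spins fix the parity of $N_I$. Its denominator is therefore at least $|\Delta N|G_j/2$ in modulus. Since $\max(N_I(\tau),N_I(\tau'))\le|\Delta N|+2\le2|\Delta N|$, we obtain

$$\|A_j\|_{\rm c}\le \frac{u_j}{G_j},\qquad |\langle\tau'|A_{j,I}|\tau\rangle|\le\frac{4\,|\langle\tau'|S_{j,I}|\tau\rangle|}{G_j\max(N_I(\tau),N_I(\tau'))}.\tag{S5}$$

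**Vacuum energies.** A global spin flip maps the recursion at $h'$ to the recursion at $-h'$. For $i<n$, the differences $e^--e^+$ of $Z_i$ are therefore odd holomorphic functions of $h'$. The Schwarz lemma gives

$$\sum_r|e^-_{[r]}-e^+_{[r]}|\le\frac{2u_i}{i}\,\frac{|h'|}{\eta_i}\le\frac{2u_i|h'|}{J}.\tag{S6}$$

**The commutator.** We claim that for $j<n$ and $|h'|\le\eta_{i+j}$,

$$\|[A_j,Z_i]\|_{\rm c}\le C\min(i,j)\,u_iu_j/G_j.\tag{S7}$$

For $j\le i$, this follows from (S3). For $j>i$, the interaction $Z_i$ is reduced. Fix a term $A_{j,I}$ and consider the terms $Z_{i,I'}$ that meet it.

Those with $I'\not\subset I$ contain an end bond of $I$. Summed over $|I|$, they contribute at most $4(i+1)\|A_j\|_{\rm c}\|Z_i\|_{\rm c}$.

For $I'\subset I$ we use (S4). The constants drop out. The projectors multiply each element of $A_{j,I}$ by at most $j$ times (S6), which is at most $4u_i$.

It remains to treat $Q=\sum_{I'\subset I}Z^\circ_{i,I'}$. Only intervals containing a kink of $\tau$ act on $\tau$. Column $\tau$ of $Q$ thus has $\ell^1$ norm at most $4u_iN_I(\tau)$. Its nonzero entries $\tau'$ satisfy $N_I(\tau')\ge1$, and hence

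$$N_I(\tau)\le N_I(\tau')+i+1\le3iN_I(\tau').$$

By (S5),

$$\|QA_{j,I}\|_{\rm c}\le16\,u_i\|S_{j,I}\|_{\rm c}/G_j,\qquad\|A_{j,I}Q\|_{\rm c}\le48\,i\,u_i\|S_{j,I}\|_{\rm c}/G_j .$$

Summing over $|I|$ proves (S7).

**Majorant.** In the equation for $Y_k$, the factor $k-1$ compensates the factor $k+1$ from (S3). Altogether,

$$u_k\le C_0\sum_{j<\min(k,n)}\min(j,k-j)\,\frac{u_ju_{k-j}}{G_j}.\tag{S8}$$

The $G_j$ are decreasing, and $\sum_{j<k}\min(j,k-j)\,j^{-3}(k-j)^{-3}\le27k^{-3}$. Induction therefore gives

$$u_k\le\frac{(27C_0)^{k-1}}{k^3\,G_1\cdots G_{k-1}}\qquad(k\le n).$$

Since $n!/n^n\ge e^{1-n}$, we have $G_1\cdots G_j\ge(2J/e)^j$ for $j<n$. Hence $u_k\le(C/J)^{k-1}$ for $k\le n$, and $C_0\,j\,u_j/G_j\le(C/J)^j$ for $j<n$.

For $k>n$, Eq. (S8) now reads $u_k\le\sum_j(C/J)^ju_{k-j}$, which gives $u_k\le(2C/J)^{k-1}$. The remaining bounds follow from (S5) and (S6). On a finite chain $U$ is entire in $g$, so the series represents $UHU^\dagger$. ∎

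## III. One- and two-particle problems

In this section we work order by order in $g$, on the infinite chain with finitely many kinks, and we drop additive constants. Put

$$Z=\sum_{k<n}g^kZ_k,\qquad F=2h+\sum_{k<n}g^k\delta_k .$$

By (S4), $H_0+Z=2JN+FD+Z^\circ$. Diagonal elements have order at least 2, so $\delta_1=0$ and $F$ has the size stated in Theorem 1.

### A. One kink

On one-kink states of orientation $\pm$, the operator $Z^\circ$ is translation invariant. Write it as $m_\pm+T$, with $T$ off-diagonal, and set $m=2J+(m_++m_-)/2=2J+O(g^2/J)$.

We regard $T$ as an interaction. The term $T_I$ acts only when $N_I=1$, and it moves the kink from one end bond of $I$ to the other. Define

$$\langle\tau'|B_I|\tau\rangle=\frac{\langle\tau'|T_I|\tau\rangle}{F\,[D(\tau')-D(\tau)]}.$$

Then $B$ is anti-Hermitian, $[B,N]=0$ and $[B,FD]=-T$. For complex $|g|\le cJ$ we have $|F|\ge h$. The Taylor coefficients $B_k$ therefore have order $k$ and satisfy

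$$\|B_k\|_{\rm c}\le(C/h)(C/J)^{k-1}.\tag{S9}$$

Conjugation gives

$$e^B(H_0+Z)e^{-B}=2JN+FD+K,\qquad K=e^{{\rm ad}B}Z^\circ-\int_0^1e^{s\,{\rm ad}B}\,T\,ds .$$

The coefficient $K_k$ is reduced, has order $k$, and its terms annihilate kink-free configurations. On one-kink states $B$ and $T$ are convolutions, so they commute. There, $K=m_\pm$.

### B. Two kinks

Let $x$ and $x'$ be two-kink configurations with separations $d$ and $d'$. Their *hull* is the smallest interval containing the kinks of both. Write $K|x\rangle=(m_++m_-)|x\rangle+\kappa|x\rangle$. We claim that the $g^k$ coefficient of $\kappa|x\rangle$ is supported on those $x'$ with

$$d+d'\le k,\qquad|{\rm hull}(x,x')|\le k .\tag{S10}$$

To see this, note that a term $K_I$ containing only one kink acts as it does in the one-kink problem. There, the sum over all $I$ is $m_\pm$. So the sum over intervals containing only that kink equals $m_\pm$ minus the one-kink action of the intervals containing both positions.

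Thus $\langle x'|\kappa|x\rangle$ is a combination of matrix elements of terms with $I\supset{\rm hull}(x,x')$. All of them flip the same set $\Phi$ as the move $x\to x'$. If the inner domains of $x$ and $x'$ share $o$ spins, then

$$|\Phi|=d+d'-2o,\qquad|I|\ge d+d'-o .$$

Now (S2) gives (S10).

Let $\mathcal H$ be $2JN+FD+Z^\circ$ on two-kink states, and put $E(x)=2m+FD(x)$. Fix $x$ with $\ell\le d<n$. We solve

$$(\mathcal H-E(x))\big(e^{-B}|x\rangle+\tilde\chi\big)=O(g^n).$$

The source term is

$$\zeta=(\mathcal H-E(x))e^{-B}|x\rangle=e^{-B}\kappa|x\rangle .$$

A $g^j$ coefficient of $B$ or $Z^\circ$ acts on an interval of length at most $j$ that contains a kink. It increases $d'$ and the hull by at most $j$. Hence $\zeta$ also obeys (S10).

Expand

$$\mathcal H-E(x)=\pm2h(d'-d)+\sum_{j\ge1}g^j\mathcal L_j .$$

Only $d'<2n$ occurs below order $n$. On such states, Lemma 2 and $nh\le3J$ give $\|\mathcal L_j\|_{\rm c}\le C(C/J)^{j-1}$.

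Choose $g_0=c\,nh$ so small that, on these states, $\sum_jg_0^j\|\mathcal L_j\|_{\rm c}\le nh$ and $\sum_jg_0^j\|B_j\|_{\rm c}\le n$. The $g^k$ coefficients of $e^{\pm B}$ then have norm at most $e^ng_0^{-k}$. Consequently $\|\zeta_k\|_{\ell^1}\le3nh\,e^ng_0^{-k}$ for $k<n$.

The equation at order $k<n$ is

$$\pm2h(d'-d)\,\tilde\chi_k(x')=-\zeta_k(x')-\sum_{j\ge1}(\mathcal L_j\tilde\chi_{k-j})(x').$$

By induction its right side obeys (S10). On its support,

$$d-d'\ge2d-k\ge n-k>0,$$

so the equation can be solved. The numbers $\omega_k=g_0^k\|\tilde\chi_k\|_{\ell^1}$, with $\omega_0=0$, satisfy

$$\omega_k\le\frac{n}{n-k}\cdot\frac{3e^n+\max_{i<k}\omega_i}{2}.$$

It follows that $\omega_k\le3e^n\prod_{i\le k}\frac n{n-i}\le3e^{2n}$.

Let $\chi_x$ be $e^B\tilde\chi$ truncated after order $n-1$. It obeys (S10), and its coefficients have $\ell^1$ norm at most $C^ng_0^{-k}$. By (S10), they vanish for $k\le\ell$ and are supported on $d'\le n-1-\ell<\ell$. All coefficients are real. Define

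$$\Gamma=\sum_{x:\ \ell\le d<n}\big(|x\rangle\langle\chi_x|-|\chi_x\rangle\langle x|\big).$$

Then $e^{-\Gamma}|x\rangle=|x\rangle+\chi_x+O(g^{2\ell+2})$. For $d\ge n$ we have $\Gamma|x\rangle=0$ and $\kappa|x\rangle=O(g^n)$. Thus, for every $d\ge\ell$,

$$e^\Gamma e^B\mathcal He^{-B}e^{-\Gamma}|x\rangle=E(x)|x\rangle+O(g^n).\tag{S11}$$

We make $\Gamma$ an interaction by assigning each matrix element to its hull. It acts only when the hull contains exactly the two prescribed kinks. This interaction conserves $N$, and it vanishes on states with fewer than two kinks.

Its coefficient $\Gamma_k$ has range at most $k$ and vanishes for $k\le n/2$. Also $\|\Gamma_k\|_{\rm c}\le C^ng_0^{-k}$, since transposition costs only a polynomial in $n$. Hence there is $g_1=c\,nh$, with a smaller $c$, such that

$$\sum_k(2g_1)^k\|\Gamma_k\|_{\rm c}\le1,\qquad\sum_k(2g_1)^k\|B_k\|_{\rm c}\le n .\tag{S12}$$

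## IV. Many kinks: proof of Theorem 1

Set $\mathcal U=e^\Gamma e^BU$ and $\rho=g_1/g=cn/\xi$. We may assume $\rho\ge4$. Lemma 2, (S9) and (S12) give the stated bound on the generator of $\mathcal U$.

Define the interaction $M$ by

$$e^\Gamma e^B(H_0+Z)e^{-B}e^{-\Gamma}=H_0+M .$$

By (S1), $M$ does not depend on whether it is computed with Lemma 1 or with nested commutators. Let $M^{<n}$ be its Taylor polynomial of degree $n-1$ in $g$. All terms of $M^{<n}$ have length less than $n$.

**Low orders.** We show that $(H_0+M^{<n})|y\rangle=H_{\rm cl}|y\rangle$ for every $\ell$-dilute $y$.

On the infinite chain, up to an additive constant,

$$H_0+M^{<n}=2JN+FD+W,$$

where the terms of $W$ have length less than $n$ and annihilate kink-free configurations. By Sec. III, $W$ acts as $m_\pm$ on one kink. By (S11), it acts as $m_++m_-$ on two kinks at distance at least $\ell$.

Let $f_I(y)$ be the amplitude with which $W_I$ flips a given, possibly empty, set of spins of $y$. Let $y_a$ be the configuration that keeps only the $a$-th kink of $y$, with its orientation. Let $y_{a,a+1}$ keep only kinks $a$ and $a+1$.

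An interval with $|I|<n\le2\ell$ contains at most two kinks of $y$. Checking the cases of zero, one and two kinks gives

$$f_I(y)=\sum_af_I(y_a)+\sum_a\big[f_I(y_{a,a+1})-f_I(y_a)-f_I(y_{a+1})\big].$$

After summation over $I$, every bracket vanishes. So $W$ acts on $|y\rangle$ as the sum of the $m_\pm$ of its kinks.

On a finite chain, no interval shorter than $n$ contains a kink and extends beyond an end. The ends therefore contribute only a constant. The difference between the numbers of kinks of the two orientations is also fixed by the boundary spins. This proves the claim.

**Short terms.** Let $|I|<n$, and let $P_I$ project onto $N_I\le2$. Consider the chain $I$, restricted to the range of $P_I$, at complex $|g|\le g_1$.

There, $B$ and $\Gamma$ have column norms at most $Cn$ by (S12). The term $2JN$ commutes with both, and $\|2hD+Z\|_{\rm c}\le Cn^2h$. Thus $\|M(I)P_I\|_{\rm c}\le C^nh$. The same bound holds for subintervals, so (S1) gives $\|M_IP_I\|_{\rm c}\le C^nh$.

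Cauchy's estimate now yields, at the physical value of $g$,

$$\|(M_I-M_I^{<n})P_I\|\le C^nh\rho^{-n}.\tag{S13}$$

The operator on the left is Hermitian, because $M_I$ commutes with $P_I$.

**Long terms.** At real $g$ we have $\|Z\|_{(\rho)}\le Cg_1$, $\|B\|_{(2\rho)}\le n$ and $\|\Gamma\|_{(2\rho)}\le1$. For $X=B$ or $X=\Gamma$,

$$e^XH_0e^{-X}-H_0=\int_0^1e^{sX}[X,2hD]e^{-sX}ds,\qquad\|[X,2hD]\|_{(\rho)}\le2h\|X\|_{(2\rho)} .$$

Lemma 1 gives $\|M\|_{(\rho)}\le C^nh$. Therefore

$$\sum_{r\ge n}2^r\|M_{[r]}\|\le C^nh\rho^{-n}.\tag{S14}$$

**The tail.** By Lemmas 1 and 2,

$$\Big\|e^\Gamma e^B\sum_{k\ge n}g^kZ_k\,e^{-B}e^{-\Gamma}\Big\|_{(2)}\le C^ng\,(g/J)^{n-1}.\tag{S15}$$

Let $R$ be the sum of the interactions bounded in (S13), (S14) and (S15). Both $h\rho^{-n}$ and $g(g/J)^{n-1}$ are at most $C^ng(\xi/n)^{n-1}$, so $\|R\|_{(2)}\le g\varepsilon$. Finally, $P_I|y\rangle=|y\rangle$ whenever $|I|<n$. Equation (4) follows from the low-order identity. ∎

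## V. Dynamics and entanglement

### A. Proof of Corollary 3

The evolution under $H_{\rm cl}$ preserves the dilute subspace. On this subspace, $\mathcal UH\mathcal U^\dagger-H_{\rm cl}$ acts as $R$. Duhamel's formula and $\|R\|\le Lg\varepsilon$ give the first bound in Eq. (6) with $\alpha=1$.

For a single configuration, the vectors $(R_I-\langle y|R_I|y\rangle)|y\rangle$ are orthogonal for disjoint intervals. The variance of $R$ is therefore at most

$$L\sum_{r,r'}(r+r'+1)\|R_{[r]}\|\,\|R_{[r']}\|\le L(g\varepsilon)^2 .$$

This gives the first bound with $\alpha=\frac12$.

Apply the same estimates to the terms of $R$ that meet an interval $I'$. For $X\in\mathfrak A_{I'}$ they give

$$|\langle[R,X]\rangle|\le C(|I'|+1)^\alpha g\varepsilon\|X\|.\tag{S16}$$

This holds in any state for $\alpha=1$, and in any basis state for $\alpha=\frac12$.

Put $O(s)=\mathcal Ue^{iHs}Oe^{-iHs}\mathcal U^\dagger$ and $\varphi_s=e^{-iH_{\rm cl}s}\mathcal U\psi$. Differentiating $\langle\varphi_s|O(t-s)|\varphi_s\rangle$ shows that

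$$\Delta_O(t)\le\int_0^t|\langle\varphi_s|[R,O(t-s)]|\varphi_s\rangle|\,ds .$$

Conjugation by $e^{iH_0s}$ preserves each algebra $\mathfrak A_{I'}$. Lemma 1 in the interaction picture thus gives $O(s)=\sum_{I'}O_{I'}$ with $\sum2^{|I'|}\|O_{I'}\|\le2^\lambda$ for $s\le t$.

The terms with $|I'|\le2\lambda$ add up to an operator of norm at most 2 on an interval of length at most $4\lambda$. The other terms satisfy $\sum(|I'|+1)\|O_{I'}\|\le C$. Applying (S16) to both parts proves the second bound in Eq. (6).

For Eq. (7), expand $\mathcal U\sigma^z_j\mathcal U^\dagger$ by Lemma 1. Terms containing a kink of $y$ have total norm at most $Ce^{C\xi}2^{-d_j}$. All other terms have the same expectation as in the uniform configuration with spin $y_j$. On that configuration $e^B$ and $e^\Gamma$ act trivially, while $\|U\sigma^z_jU^\dagger-\sigma^z_j\|\le Cg/J$.

For the entropy we use two known results.

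- A Hamiltonian term on $w$ spins changes the entanglement entropy across a cut at a rate at most $Cw$ times its norm, whatever the rest of the system [18].
- Two states of $w$ spins at trace distance $\nu$ have entropies differing by at most $(\nu w+1)\ln2$ [19].

The first result, summed over the terms of $\mathcal G$ crossing the ends of a block, gives the bound $C\xi$. The second, combined with Eq. (6), gives the bound at time $t$. ∎

### B. Proof of Corollary 4

The state $\varphi=\mathcal U\psi=e^\Gamma e^B|y\rangle$ has definite $N$, and $D$ is an integer. This gives the periodicity. The evolution under $H_{\rm cl}$ acts on $\varphi$ as a product of one-site phases. The proofs of Eq. (7) and of the entropy bound therefore apply to $\psi_{\rm cl}(t)$.

Now $\Delta_O(t)=|\langle\varphi|X|\varphi\rangle|$, where

$$X=O(t)-e^{iH_{\rm cl}t}O(0)e^{-iH_{\rm cl}t}.$$

Truncating $X$ to intervals of length at most $2\lambda$ costs at most $2^{1-\lambda}\le2\varepsilon$. The result $X'$ has norm at most 4 and lives on an interval $I_*$ of length at most $4\lambda$.

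Let $P_*$ project onto configurations whose kinks inside $I_*$ are at least $\ell$ apart. Take a vector on $I_*$ in the range of $P_*$, with definite adjacent spins. Continuing it by uniform spins gives a dilute state of a longer chain. Corollary 3 applies to that state, so

$$\|P_*X'P_*\|\le C\lambda\varepsilon gt+C\varepsilon .$$

Consequently $\Delta_O(t)\le C\lambda\varepsilon gt+C\varepsilon+C\sqrt p$, where $p=\langle\varphi|(1-P_*)|\varphi\rangle$.

If $\ell=1$ then $p=0$. Otherwise, let $Q$ project onto configurations with at least two kinks in a given interval of length $\ell-1$. Expand $e^{-B}e^{-\Gamma}Qe^\Gamma e^B=\sum_{I'}Q_{I'}$ by Lemma 1.

Since $B$ and $\Gamma$ conserve $N$, Eq. (S1) shows that $Q_{I'}$ annihilates configurations with $N_{I'}\le1$. In the state $|y\rangle$, only terms with $|I'|\ge2\ell$ contribute. Hence

$$\langle\varphi|Q|\varphi\rangle\le C^n\rho^{\ell-1}\rho^{-2\ell}\le\varepsilon^{1/2}.$$

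A union bound gives $p\le C\lambda\varepsilon^{1/2}$, which proves the estimate on $\Delta_O$.

For the product state, differentiate $\langle y|U(g')\,e^{iHt}Oe^{-iHt}\,U(g')^\dagger|y\rangle$ with respect to $g'\in[0,g]$, keeping $H$ fixed. The derivative is the expectation of a commutator with the generator of $U$, whose norm $\|\cdot\|_{(2)}$ is at most $C/J$. The argument of (S16) with $\alpha=\frac12$ bounds it by $C\lambda^{1/2}/J$. Integration over $g'$ completes the proof. ∎

## VI. Optimality: proof of Proposition 2

Let $y\ne y'$ be dilute configurations with the same value $E$ of $H_{\rm cl}$. We may assume $\|R'\|=O(g^n)$. Put $\phi=\mathcal U'^\dagger|y\rangle$, so that $\|(H-E')\phi\|\le\|R'\|$ for some real $E'$.

Pairing $(H-E')\phi$ with $\mathcal U^\dagger|y\rangle$ and using Eq. (4) gives $E'-E=O(g^n)$. Pairing it with $\mathcal U^\dagger|y'\rangle$, whose overlap with $\phi$ tends to zero, gives

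$$\|R'\|\ge|\langle y'|R|y\rangle|-o(g^n).$$

It remains to bound this matrix element from below.

**(a) String breaking.** Let $y$ be all down, and let $y'$ contain one bubble of $n$ up spins. By continuity, some $h=2J/n+O(g^2)$ solves $2m=nF$, and then the two classical energies agree.

Put $\psi=\mathcal U^\dagger|y\rangle$. Since $(H-E)\psi=O(g^n)$,

$$\langle y'|R|y\rangle=\langle y'|(H-E)\psi\rangle+o(g^n).$$

The amplitude $\psi(\Phi)$ for flipping a set $\Phi$ is $O(g^{|\Phi|})$. For nonempty proper subsets $\Phi$ of the bubble, the equation $(H-E)\psi=O(g^n)$ gives, to leading order,

$$[H_0(\Phi)-H_0(y)]\,\psi(\Phi)=g\sum_{j\in\Phi}\psi(\Phi\setminus\{j\}).$$

All these denominators are positive. Also $H_0(y')-E=O(g^2)$, so the term containing $\psi(y')$ is negligible. The matrix element is thus a sum of terms of equal sign, one for each order in which the $n$ spins can be flipped.

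In $2^{n-1}$ of these orders the flipped set stays an interval, and every denominator is at most $4J$. Hence

$$|\langle y'|R|y\rangle|\ge(1-o(1))\,g\,(g/2J)^{n-1}=(1-o(1))\,g\,(\xi/n)^{n-1}.$$

**(b) String motion.** Let $y$ be a string of $\ell$ down spins in the up vacuum, and let $y'$ be its translate by $\ell$ sites. Write $\langle y'|R|y\rangle=\mu(J)g^n+o(g^n)$.

By Lemma 2, all $A_k$, and all $Z_k$ with $k\ge2$, tend to zero as $J\to\infty$. The remaining $Z_1$ is nearest-neighbor hard-core hopping of kinks. So $\mu(J)$ converges to its value in that hard-core model.

In that model the two-kink spectrum is known exactly [20]. Let $q$ be conjugate to the sum of the kink positions. The leading correction to the $\ell$-th level is (Ref. [3], Supplemental Material)

$$\delta E_\ell(q)=-\frac{2\,(g\cos q)^{2\ell}}{\ell!\,(\ell-1)!\,h^{2\ell-1}}.$$

At fixed $q$ this level is nondegenerate. By (S11), the correction is therefore the diagonal element of the order-$n$ term of the transformed Hamiltonian. Its Fourier coefficient at $e^{2i\ell q}$ is the amplitude for a shift by $\ell$ sites. Thus

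$$|\mu(\infty)|=\frac1{(2h)^{2\ell-1}\,\ell!\,(\ell-1)!}\ge(nh)^{1-n}.$$

This proves the bound for sufficiently large $J$.

In both cases, an interaction with $\|R\|_{(2)}\le g\varepsilon$ has operator norm at most $5n\,g\varepsilon$. For $C_*<1$ and large $n$, this contradicts the lower bound. ∎
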